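\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\M{\mathfrak M}
\def\fP{\mathfrak P}
\def\fL{\mathfrak L}
\def\g{\mathfrak g}
\def\U{\mathrm U}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cI{\mathcal I}
\def\cJ{\mathcal J}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cQ{\mathcal Q}
\def\cV{\mathcal V}
\def\cZ{\mathcal Z}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\DCoh}{DCoh}
\DeclareMathOperator{\rk}{rk}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q_i}}

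\title[Quantum loop groups and the divisor of the potential]
{Non-symmetric quantum loop groups and the divisor of the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Varagnolo and Vasserot have mapped the quantum loop groups of all types, and their negative shifts, to convolution algebras in critical K-theory. We give a short proof of their theorem which treats both families at once. The Serre relations are obtained by factoring the potential on a Hecke correspondence.
\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Nous donnons une preuve courte du th\'eor\`eme de Varagnolo et Vasserot qui relie les groupes quantiques affines, d\'ecal\'es ou non, \`a la K-th\'eorie critique. Les relations de Serre s'obtiennent en factorisant le potentiel sur une correspondance de Hecke.
\end{abstract}

\tableofcontents

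\section{Introduction and notation}

\subsection{Introduction}
When the Cartan matrix is symmetric, the quantum loop group maps to the K-theory of a Steinberg variety of quiver varieties, by Nakajima \cite{Nak}. Varagnolo and Vasserot \cite{VV} removed the symmetry assumption. They use the graded triple quiver varieties $\widetilde\M^\bullet(W)$ and $\widehat\M^\bullet(W)$, with double and simple framing, together with potentials $\tilde f^\bullet_\gamma$ and $\hat f_2^\bullet$, and they replace coherent sheaves by matrix factorizations. Our aim is to give a direct proof of their main theorem \cite[thm.~1.1]{VV}. It reads as follows, in the notation of \S\S\ref{sec:conv}--\ref{sec:quiver}.

\begin{theorem}\label{thm:A}
Fix a complex simple Lie algebra $\g$, a graded framing $W$ of dimension $w$, and a number $\zeta\in\C^\times$ which is not a root of unity.
\begin{enumerate}
\item[(a)] For every $\gamma$ we have an algebra homomorphism
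$$\U_\zeta(L\g)\to K\big(\widetilde\M^\bullet(W)^2,(\tilde f_\gamma^\bullet)^{(2)}\big)_{\widetilde\cZ^\bullet(W)}.$$
Through it, $\U_\zeta(L\g)$ acts on $K(\widetilde\M^\bullet(W),\tilde f^\bullet_\gamma)$ and on $K(\widetilde\M^\bullet(W),\tilde f^\bullet_\gamma)_{\widetilde\fL^\bullet(W)}$.
\item[(b)] We have an algebra homomorphism
$$\U^{-w}_\zeta(L\g)\to K\big(\widehat\M^\bullet(W)^2,(\hat f_2^\bullet)^{(2)}\big)_{\widehat\cZ^\bullet(W)}.$$
Through it, $\U^{-w}_\zeta(L\g)$ acts on $K(\widehat\M^\bullet(W),\hat f^\bullet_2)$ and on $K(\widehat\M^\bullet(W),\hat f^\bullet_2)_{\widehat\fL^\bullet(W)}$.
\end{enumerate}
\end{theorem}

The proof in \cite{VV} computes the commutator $[x^+,x^-]$ by a reduction to type $A_1$, cell decompositions of Quot schemes and of their Steinberg varieties, and matrix coefficients in a fixed point basis. In case (a), the Serre relations are deduced from local nilpotency. This requires a description of the critical locus by quiver Grassmannians of finite dimensional modules over a generalized preprojective algebra. In case (b) local nilpotency fails. The commutator is computed again, and the Serre relations are transported from (a) through a K-theoretic Hall algebra. Naoi \cite{Nao} has since adapted the arguments for (a) to more general potentials.

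We use none of these tools. Both cases follow from a single argument, based on three observations.
\begin{itemize}
\item[-] The commutator of two opposite Hecke correspondences comes from the diagonal. So it is determined by its action on the class $1$, which is given by the cohomology of a projective space.
\item[-] Let $\varepsilon$ be a strictly upper triangular matrix of size $k$, $\alpha$ a column and $\beta$ a row. Then $\beta\varepsilon^{k-1}\alpha$ is a product of $k+1$ matrix entries. On a Hecke correspondence, the two extreme factors give the two terms of a $q$-commutator, and the other factors contribute zero.
\item[-] For $k=1-c_{ij}$ this product is the potential, up to a sign. Its divisor vanishes in critical K-theory, and this is the Serre relation.
\end{itemize}

The first observation is the method of Negu\c t for sheaves on surfaces \cite{Ne1}. The comparison of the two products of Hecke correspondences, the proof of the quadratic relation for $i\neq j$, and the reduction of the Serre relation to one Fourier coefficient go back to \cite[\S10]{Nak}. Checking relations in ordinary K-theory and then applying the map $\Upsilon$ of \S\ref{sec:conv} is the strategy of \cite{VV}. A link between the potential and the Serre relations, or the dual wheel conditions, is known for localized Hall algebras and shuffle algebras, see \cite{YZ, Z, Ne2}. For shifted Yangians and critical cohomology see \cite{COZZ}. The step which is new, as far as we know, is Lemma \ref{lem:key}. It contains the second observation, and it holds in K-theory with supports, before any localization.

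The proof applies to any symmetrizable Cartan matrix. Our normalization of the $x^\pm_{i,n}$ differs from that of \cite{VV}, but the Cartan currents are the same, hence so are the $\ell$-weights. We do not return to the applications to simple modules given there.

The plan is as follows. Section \ref{sec:conv} contains the formal properties of critical K-theory that we need. Section \ref{sec:quiver} introduces the varieties and the algebras. Theorem \ref{thm:A} is proved in Section \ref{sec:proof}. Appendix \ref{sec:int}, which is not used in that proof, deals with the equivariant integral forms.

\subsection{Notation}
Varieties are defined over $\C$ and Grothendieck groups are complexified. Let $A=\C^\times$. Its representation ring is $R=\C[q^{\pm1}]$. Set
$$R'=R[(1-q^n)^{-1}\,;\,n>0],\quad F=\C(q),\quad \delta(z)=\sum_{n\in\mathbb Z}z^n.$$
If $Z$ is closed in $X$, we identify $K^A(Z)$ with the Grothendieck group of the equivariant bounded coherent complexes on $X$ which are exact outside $Z$.

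For a vector bundle $\cE$ set $\Lambda(\cE)=\sum_k(-1)^k\Lambda^k\cE$ and $\theta(z,\cE)=(-z)^{\rk\cE}\det(\cE)^{-1}$. We have
\begin{equation}\label{dual}
\Lambda(z\cE^\vee)=\theta(z,\cE)\,\Lambda(\cE/z).
\end{equation}
These Laurent polynomials have invertible extreme coefficients. Hence they extend multiplicatively to virtual bundles, as Laurent series in $z^{-1}$ or in $z$. The two expansions are denoted by the superscripts $+$ and $-$ respectively. Let $p$ be the projective bundle of lines $\cL$ which are quotients, or subbundles, of $\cE$. The cohomology of the projective space gives
\begin{equation}\label{proj}
p_*\delta(\cL/z)=
\begin{cases}
\Lambda(-\cE/z)^+-\Lambda(-\cE/z)^-&\text{for quotients},\\
\Lambda(-z\cE^\vee)^--\Lambda(-z\cE^\vee)^+&\text{for subbundles}.
\end{cases}
\end{equation}

\section{Critical convolution algebras}\label{sec:conv}

In this section $G$ is $A$ or the trivial group, $X$ is a smooth quasi-projective $G$-variety, and $f$ is an invariant function on $X$. The foundations are in \cite{BFK, EP, Hi}.

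\subsection{Critical K-theory}
A factorization of $f$ is a diagram $\cE_1\to\cE_0\to\cE_1$ of equivariant coherent sheaves in which both composed maps are $f$. The category $\DCoh_G(X,f)$ is the quotient of the homotopy category of factorizations by the totalizations of short exact sequences. Thus the totalization of a bounded complex of factorizations is an iterated extension of its shifted cohomology objects. Derived pull-backs are computed with finite resolutions by locally free factorizations, and derived direct images with \v Cech resolutions.

Let $Z\subset f^{-1}(0)$ be closed and invariant. Then $K_G(X,f)_Z$ is the Grothendieck group of the full subcategory of the objects which become zero on $X\setminus Z$. Without the support condition we write $K_G(X,f)$. We omit $G$ if it is trivial. A coherent sheaf $\cF$ which is supported on $Z$ and killed by $f$ gives a factorization $\Upsilon\cF=(0\to\cF\to0)$. By d\'evissage we get a map
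$$\Upsilon:K^G(Z)\to K_G(X,f)_Z.$$

We call a class in $K^G(Z)$ \emph{negligible} if it is a linear combination of classes of cones of maps $f:\cG\to\cG$, where $\cG$ is an equivariant bounded coherent complex on $X$ and the cone is supported on $Z$. The complex $\cG$ itself need not be supported on $Z$. Pull-backs and tensor products by classes in $K^G(X)$ preserve negligible classes.

\begin{lemma}\label{lem:Ups}
\hfill
\begin{enumerate}
\item[(a)] The map $\Upsilon$ commutes with external products, with pull-backs, and with direct images by maps which are proper on the supports.
\item[(b)] The map $\Upsilon$ kills the negligible classes.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Upsilon\cF\boxtimes\Upsilon\cF'=\Upsilon(\cF\boxtimes\cF')$. Let $\phi$ be a morphism of smooth varieties which is compatible with the functions. Choose a finite resolution of $\Upsilon\cF$ by locally free factorizations. Its even part resolves $\cF$ and its odd part resolves $0$. Applying $\phi^*$, we get a complex of factorizations with cohomology objects $\Upsilon(L_n\phi^*\cF)$. Hence $[L\phi^*\Upsilon\cF]=\Upsilon[L\phi^*\cF]$. The same argument with a \v Cech resolution applies to $R\phi_*$. This proves (a).

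The class of the cone of $f:\cG\to\cG$ is an alternating sum of classes $[\Coker f|_\cH]-[\Ker f|_\cH]$, where $\cH$ runs over the cohomology sheaves of $\cG$. These kernels and cokernels are supported on $Z$. Consider the morphism
$$(\cH\xrightarrow{1}\cH\xrightarrow{f}\cH)\longrightarrow(\cH\xrightarrow{f}\cH\xrightarrow{1}\cH)$$
which is $1$ in odd degree and $f$ in even degree. Both factorizations are contractible. So its kernel $\Upsilon(\Ker f|_\cH)$ and its cokernel $\Upsilon(\Coker f|_\cH)$ are isomorphic in $\DCoh_G(X,f)$. This proves (b).
\end{proof}

\subsection{Convolution}\label{sec:star}
Set $f^{(2)}(x,y)=f(x)-f(y)$. Let $Z\subset X^2$ be a closed invariant equivalence relation which is proper over $X$ and on which $f^{(2)}$ vanishes. Let $L\subset f^{-1}(0)$ be an invariant equivalence class. By base change and the projection formula, the product
$$\cE\star\cF=R(\pi_{13})_*L(\pi_{12}\times\pi_{23})^*(\cE\boxtimes\cF)$$
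makes $K^G(Z)$ an algebra acting on $K^G(X)$. In the same way, it makes $K_G(X^2,f^{(2)})_Z$ an algebra acting on $K_G(X,f)$ and $K_G(X,f)_L$. By Lemma \ref{lem:Ups}(a) the map
\begin{equation}\label{Ups}
\Upsilon:K^G(Z)\to K_G(X^2,f^{(2)})_Z
\end{equation}
is an algebra homomorphism. We omit the symbol $\star$, and we view a class on $X$ as an element of $K^G(Z)$ via the diagonal. On $X^2$, the word negligible refers to the function $f^{(2)}$.

Now let $G=A$. Let $\iota:(X^A)^2\to X^2$ be the inclusion. The class $\lambda=\Lambda(T^*_{X^A}X)$ is invertible in $K(X^A)\otimes R'$. The bivariant localization theorem \cite[thm.~5.11.10]{CG} says that
\begin{equation}\label{loc}
\mathbf r:K^A(Z)\otimes_RR'\to K(Z^A)\otimes R',\quad \xi\mapsto(1\boxtimes\lambda^{-1})\otimes L\iota^*\xi
\end{equation}
is an algebra homomorphism. It is stated there after evaluation at a regular element of $A$. This is enough, because an element of $K(Z^A)\otimes R'$ is determined by its values at the numbers which are not roots of unity. By its definition, $\mathbf r$ takes a negligible class to an $R'$-linear combination of negligible classes.

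\section{Quiver varieties and quantum loop groups}\label{sec:quiver}

\subsection{Quiver varieties}
\subsubsection{Triple quiver varieties}
Let $(c_{ij})_{i,j\in I}$ be the Cartan matrix and $(d_i)$ a symmetrizer. Set $b_{ij}=d_ic_{ij}=b_{ji}$ and $q_i=q^{d_i}$. Choose signs $o_{ij}=-o_{ji}$ for the pairs with $c_{ij}<0$. The triple quiver has an arrow $\alpha_{ij}:j\to i$ of degree $b_{ij}$ whenever $c_{ij}\neq0$. This includes the loops $\varepsilon_i=\alpha_{ii}$. Let $S_i$ be the one dimensional representation at the vertex $i$ on which all arrows vanish. An iterated extension of the $S_i$ is called nilpotent.

Fix a finite dimensional $I\times\mathbb Z$-graded vector space $W$. To treat both parts of Theorem \ref{thm:A} together, we set
$$W'=W\ \text{ in case (a)},\qquad W'=0\ \text{ in case (b)}.$$
Let $w_i=\dim W_i$ and $w'_i=\dim W'_i$. A framed representation is a representation $(V,\alpha)$ of the triple quiver with maps $a_i:V_i\to W_i$ and $a_i^*:W_i'\to V_i$. We give these two arrows the degree $-d_i$. The framed representation is stable if $\Ker a$ contains no non-zero subrepresentation of $(V,\alpha)$.

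The group $G_V=\prod_i\mathrm{GL}(V_i)$ acts freely on the stable locus. The quotient $\M(v)$, where $v=\dim V$, is a smooth fine moduli space, projective over the affine quotient, see \cite{Ki}. If it is not empty, its dimension is
$$d(v)=\sum_iv_i(v_{\circ i}+w_i+w_i'),\qquad v_{\circ i}=\sum_{c_{ij}<0}v_j.$$
Set $\M=\bigsqcup_v\M(v)$. Let $\M_0$ be the union of the affine quotients under the maps $x\mapsto x\oplus S_i$. The Steinberg variety is $\cZ=\M\times_{\M_0}\M$, and $\fL\subset\M$ is the fiber over $0$.

Let $A$ act on $W_{i,k}$ by $q^k$, and twist the space of the maps attached to an arrow of degree $d$ by $q^{-d}$. The arrows which end or start at $i$ give equivariant maps $\cI_i\to\cV_i\to\cJ_i$, where the $\cV_i$ are the tautological bundles and
$$\cI_i=q_i^{-1}W'_i\oplus\bigoplus_{c_{ij}\neq0}q^{b_{ij}}\cV_j,\qquad
\cJ_i=q_iW_i\oplus\bigoplus_{c_{ij}\neq0}q^{-b_{ij}}\cV_j.$$
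By stability, $\cV_i\to\cJ_i$ is injective on each fiber. So $\cQ_i=\cJ_i/\cV_i$ is a vector bundle of rank $v_{\circ i}+w_i$.

If we require $V$ to be $\mathbb Z$-graded and the arrows to be homogeneous of the given degrees, we get the graded varieties $\M^\bullet$, $\M_0^\bullet$, $\cZ^\bullet$, $\fL^\bullet$. They are the varieties of Theorem \ref{thm:A}, written with a tilde in case (a) and a hat in case (b). We have $\M^\bullet=\M^A$. Indeed, since $G_V$ acts freely, at a fixed point the action of $A$ is given by a unique cocharacter of $G_V$, that is, by a grading of $V$.

An element of a convolution algebra of $\M$ or $\M^\bullet$ will mean a family of classes indexed by the pairs $(v,v')$ of ungraded dimension vectors, with $v-v'$ in a finite set. Scalar extension and negligibility are understood for each pair separately.

\subsubsection{Potentials}
Set
$$h=\sum_{c_{ij}<0}o_{ij}\Tr(\varepsilon_i^{-c_{ij}}\alpha_{ij}\alpha_{ji}).$$
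In case (b) let $f=h$. In case (a) choose endomorphisms $\gamma_i$ of $W_i$ of degree $2d_i$, and let
$$f=h+\sum_i\Tr(a_i\varepsilon_ia_i^*-\gamma_ia_ia_i^*).$$
The function $f$ is $A$-invariant and descends to $\M_0$. Its restriction $f^\bullet$ to $\M^\bullet$ is $\tilde f_\gamma^\bullet$ in case (a) and $\hat f_2^\bullet$ in case (b).

We write $x\subset y$ if $x$ is the restriction of the framed representation $y$ to a subrepresentation containing the image of $a^*$. Then $x$ is stable if $y$ is, and $y/x$ is a representation of the triple quiver. The maps $a_ia_i^*$ and $a_i\varepsilon_ia_i^*$ are the same for $x$ and $y$, and traces are additive. Hence
\begin{equation}\label{fh}
f(y)-f(x)=h(y/x).
\end{equation}

\subsubsection{Hecke correspondences}\label{sec:hecke}
Fix an $I$-graded vector space $U$, a flag in $U$ with stabilizer $B\subset G_U$, and a $B\times A$-stable linear space $E$ of representations of the triple quiver on $U$. The associated Hecke correspondence parametrizes the pairs $x\subset y$ in $\M$, together with a flag in $y/x$ of the given type, such that $y/x$ belongs to $E$. It is the quotient of the stable locus of the vector space
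$$\{\text{framed representations $y$ on }V\oplus U\,;\,x=y|_V\subset y,\ y/x\in E\}$$
by the free action of $(G_V\times B)\ltimes\Hom(U,V)$. This has the following consequences.
\begin{itemize}
\item[-] It is smooth. A non-zero semi-invariant linear form on $E$ cuts out a smooth divisor in it.
\item[-] The projection $p_2:(x,y)\mapsto y$ is projective, since the correspondence is closed in a flag bundle over $\M$.
\item[-] The projection $p_1:(x,y)\mapsto x$ is smooth, since it is induced by a surjective linear map.
\end{itemize}
By the last point, the fiber product $\{x_1\subset x_2\subset x_3\}$ of two Hecke correspondences is transverse. It is again a Hecke correspondence. By base change, the convolution of the direct images in $\M^2$ of two complexes is the direct image of their tensor product on this fiber product.

Let $\fP_i$ be the Hecke correspondence given by $y/x\simeq S_i$, and let $\cL$ be the line bundle $y/x$ on it.

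\begin{lemma}\label{lem:hecke}
\hfill
\begin{enumerate}
\item[(a)] The map $p_1$ identifies $\fP_i$ with the projective bundle of lines $\cL\subset\cQ_i$.
\item[(b)] Over $\M(v)\times\M(v')$ we have $2\dim\fP_i=d(v)+d(v')+w_i-w_i'-2$.
\item[(c)] Via $p_2$, the variety $\fP_i$ is the zero scheme of a regular section of $\cI_i^\vee\otimes\cL$ on the projective bundle of quotient lines $\cL$ of $\cV_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
An extension $y$ of $S_i$ by $x$ is given by the arrows which start at $i$, that is, by a map $\cV_i|_y\to\cJ_i|_x$ extending the inclusion of $\cV_i|_x$. The kernel of this map is a subrepresentation contained in $\Ker a$. Conversely, such a subrepresentation meets $x$ trivially, so it is zero or isomorphic to $S_i$, and it lies in the kernel. Thus $y$ is stable if and only if the map is injective. This proves (a).

We deduce that $\dim\fP_i=d(v)+v_{\circ i}+w_i-1$. Since $d(v')=d(v)+2v_{\circ i}+w_i+w'_i$, we get (b).

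In (c) the section is the composed map $\cI_i\to\cV_i\to\cL$. The projective bundle has dimension $d(v')+v_i$, and $\cI_i$ has rank $v_i+1+v_{\circ i}+w'_i$ there. The difference is $\dim\fP_i$, so the section is regular.
\end{proof}

\subsubsection{Supports}
Let $Z\subset\M^2$ be the set of the pairs $(x,y)$ for which there is $x_0$ with $x_0\subset x$ and $x_0\subset y$, such that $x/x_0$ and $y/x_0$ are nilpotent. We work with $Z$ rather than $\cZ$ because of the last assertion below.

\begin{lemma}\label{lem:Z}
The set $Z$ is a closed equivalence relation, proper over $\M$. We have $Z\subset\cZ$ and $Z^A\subset\cZ^\bullet$.
\end{lemma}

\begin{proof}
If two subrepresentations of $y$ have nilpotent quotients, then so does their intersection. This gives the transitivity. In each $\M(v)\times\M(v')$, the set $Z$ is the union of the images of finitely many schemes of chains $x\supset\dots\supset x_0\subset\dots\subset y$ whose steps lie in the $\fP_i$. These schemes are projective over both factors by Lemma \ref{lem:hecke}. So $Z$ is closed and proper over $\M$.

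If $(x,y)\in\fP_i$ then $y$ degenerates to $x\oplus S_i$, hence $Z\subset\cZ$. By Borel's fixed point theorem, a point of $Z^A$ lifts to an $A$-fixed chain. This is a chain of graded representations, so the same degeneration shows that the point lies in $\cZ^\bullet$.
\end{proof}

\subsection{Quantum loop groups}
Set $\mu_i=w_i-w'_i$. Following \cite{FT}, let $\U_F$ be the $F$-algebra generated by the coefficients of the series
$$x_i^\pm(z)=\sum_{n\in\mathbb Z}x^\pm_{i,n}z^{-n},\quad
\psi_i^+(z)=\sum_{n\geqslant0}\psi^+_{i,n}z^{-n},\quad
\psi_i^-(z)=\sum_{n\geqslant\mu_i}\psi^-_{i,-n}z^n$$
and by inverses of $\psi^+_{i,0}$ and $\psi^-_{i,-\mu_i}$, subject to the following relations.
\begin{itemize}
\item[(R1)] The $\psi^\pm_{i,n}$ commute. In case (a), $\psi^+_{i,0}\psi^-_{i,0}=1$.
\item[(R2)] $(z-q^{\pm b_{ij}}u)\,\psi_i^\epsilon(z)x_j^\pm(u)=(q^{\pm b_{ij}}z-u)\,x_j^\pm(u)\psi_i^\epsilon(z)$ for both signs $\epsilon$.
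\item[(R3)] $(z-q^{\pm b_{ij}}u)\,x_i^\pm(z)x_j^\pm(u)=(q^{\pm b_{ij}}z-u)\,x_j^\pm(u)x_i^\pm(z)$.
\item[(R4)] $(q_i-q_i^{-1})[x_i^+(z),x_j^-(u)]=\delta_{ij}\,\delta(z/u)\,(\psi_i^+(z)-\psi_i^-(z))$.
\item[(R5)] For $i\neq j$ and $s=1-c_{ij}$, the symmetrization in $z_1,\dots,z_s$ of
$$\sum_{r=0}^s(-1)^r\qbin{s}{r}x_i^\pm(z_1)\cdots x_i^\pm(z_r)\,x_j^\pm(u)\,x_i^\pm(z_{r+1})\cdots x_i^\pm(z_s)$$
is zero. We call this symmetrization the Serre series.
\end{itemize}
Define $h_{i,\pm m}$ by requiring that $\psi_i^\pm(z)$ be its leading term times $\exp(\pm(q_i-q_i^{-1})\sum_{m>0}h_{i,\pm m}z^{\mp m})$. Let $\U_R\subset\U_F$ be the $R$-subalgebra generated by
\begin{equation}\label{gen}
(\psi^+_{i,0})^{\pm1},\quad(\psi^-_{i,-\mu_i})^{\pm1},\quad h_{i,\pm m}/[m]_{q_i},\quad(x^\pm_{i,n})^m/[m]_{q_i}!.
\end{equation}
Its specialization at $q=\zeta$ is $\U_\zeta(L\g)$ in case (a) and $\U_\zeta^{-w}(L\g)$ in case (b). The relations (A.4), (A.5) of \cite{VV} have $-b_{ij}$ in place of $b_{ij}$. The substitution $(x^+,x^-)\mapsto(x^-,-x^+)$ identifies the two presentations.

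\section{Construction of the homomorphism}\label{sec:proof}

In this section we prove Theorem \ref{thm:A}. All the computations take place in the ordinary convolution algebra $K^A(Z)$. They are summarized in Proposition \ref{prop:main}.

\subsection{Definition of the generators}
Let $e_i^+(z)=\sum_ne^+_{i,n}z^{-n}$ be the direct image in $K^A(Z)$ of the series $\delta(\cL/z)$ on $\fP_i$. Let $e_i^-(z)$ be its image under the exchange of the two factors of $\M^2$. Set $\cV_{\pm i}=\bigoplus_{o_{ij}=\pm1}\cV_j$. We define
\begin{equation}\label{def}
\begin{gathered}
x_i^+(z)=\frac{\theta(z,\cV_{+i})}{q_i^2-1}\,e_i^+(z),\qquad
x_i^-(z)=\frac{q_i^{-\mu_i}\,\theta(z,\cV_{-i}\oplus W_i)}{q_i-q_i^{-1}}\,e_i^-(z),\\
\psi_i^\pm(z)=q_i^{\,w'_i-\sum_jc_{ij}v_j}\,\Lambda\big((\cI_i-\cJ_i)/z\big)^\pm.
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:main}
The series \eqref{def} satisfy \textup{(R1)} to \textup{(R4)} in $K^A(Z)\otimes_RR'$. The coefficients of the Serre series are $R'$-linear combinations of negligible classes.
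\end{proposition}

\subsection{Proof of Proposition \ref{prop:main}}
\subsubsection{First reductions}
On $\fP_j$ we have $p_2^*\cV_k=p_1^*\cV_k+\delta_{jk}\cL$. Hence
\begin{equation}\label{twist}
e_j^\pm(u)\,\theta(z,\cV_k)=(-z/u)^{\pm\delta_{jk}}\,\theta(z,\cV_k)\,e_j^\pm(u).
\end{equation}
Assume that $c_{ij}<0$. Moving the factors $\theta$ to the left, we get for any $0\leqslant r\leqslant s$
\begin{equation}\label{word}
\begin{split}
&x_i^+(z_1)\cdots x_i^+(z_r)\,x_j^+(u)\,x_i^+(z_{r+1})\cdots x_i^+(z_s)\\
&\qquad=\Theta\prod_{m>r}(-z_m/u)\ e_i^+(z_1)\cdots e_i^+(z_r)\,e_j^+(u)\,e_i^+(z_{r+1})\cdots e_i^+(z_s).
\end{split}
\end{equation}
Here $\Theta$ does not depend on $r$. On each $\M(v)$ it is the product of a unit of $R'$, a line bundle, and a Laurent monomial in $u$ and $z_1\cdots z_s$. This is clear if $o_{ij}=1$. If $o_{ij}=-1$, the factor which appears is $\prod_{m\leqslant r}(-u/z_m)$, and we absorb $\prod_{m=1}^s(-u/z_m)$ in $\Theta$.

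The exchange of the factors of $\M^2$ is an anti-automorphism of $K^A(Z)$ which preserves the negligible classes. It takes $x_i^-(z)$ to the series $x_i^+(z)$ defined with the signs $-o_{ij}$, multiplied by $z^{w_i}$ and by a unit of $R'$. Such factors do not affect (R3) and (R5), and reversing the products exchanges the $+$ and $-$ forms of these relations. Our proof of (R3) and (R5) depends on the signs chosen in \eqref{def} only through \eqref{word}. So it is enough to give it for $x^+$.

\subsubsection{Proof of the relations $\mathrm{(R1)}$ and $\mathrm{(R2)}$}
Classes on the diagonal commute. We have
\begin{equation}\label{IJ}
\cI_i-\cJ_i=q_i^{-1}W_i'-q_iW_i+\sum_j(q^{b_{ij}}-q^{-b_{ij}})\cV_j.
\end{equation}
This class has rank $-\mu_i$. By \eqref{dual}, the series $\psi_i^-(z)$ starts in degree $\mu_i$, and
$$\psi^+_{i,0}\,\psi^-_{i,-\mu_i}=(-q_i)^{-\mu_i}\det(W'_i)\det(W_i)^{-1}.$$
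This is a unit, equal to $1$ in case (a). Next, \eqref{IJ} yields the following identity on $\fP_j$:
$$(z-q^{b_{ij}}\cL)\,p_1^*\psi_i^\epsilon(z)=(q^{b_{ij}}z-\cL)\,p_2^*\psi_i^\epsilon(z).$$
Multiplying it by $\delta(\cL/u)$, we get (R2) for both signs.

\subsubsection{Proof of the relation $\mathrm{(R3)}$}
The product $e_i^+(z)e_j^+(u)$ is the direct image of $\delta(\cL_1/z)\delta(\cL_2/u)$ from the variety of chains $x_1\subset x_2\subset x_3$ whose successive quotients $\cL_1$, $\cL_2$ are of types $S_i$, $S_j$. If $c_{ij}=0$, this is the variety of pairs with $x_3/x_1\simeq S_i\oplus S_j$, which is symmetric in $i$ and $j$. So $x_i^+(z)$ and $x_j^+(u)$ commute. This gives (R3), and also (R5), in this case.

Assume that $c_{ij}\neq0$. The only arrow which can act non-trivially on $x_3/x_1$ is $\alpha_{ij}:q^{b_{ij}}\cL_2\to\cL_1$. Its zero divisor $D$ has the class $1-q^{b_{ij}}\cL_2/\cL_1$. Hence $(1-q^{b_{ij}}u/z)\,e_i^+(z)e_j^+(u)$ is the direct image of $\delta(\cL_1/z)\delta(\cL_2/u)$ from $D$.

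If $i\neq j$, then $D$ is the symmetric variety above. Therefore
$$(1-q^{b_{ij}}u/z)\,e_i^+(z)e_j^+(u)=(1-q^{b_{ij}}z/u)\,e_j^+(u)e_i^+(z).$$
By \eqref{word} with $s=1$, this is (R3).

If $i=j$, then forgetting $x_2$ makes $D$ a $\mathbb P^1$-bundle, with $\cL_1=\cO(-1)$. By \eqref{twist} we may replace $x_i^+$ by $e_i^+$ in (R3). The difference of the two sides is then the direct image from $D$ of
$$\cL_1\otimes\big(\delta(\cL_1/z)\delta(\cL_2/u)+\delta(\cL_1/u)\delta(\cL_2/z)\big).$$
The second factor is symmetric in $\cL_1$ and $\cL_2$, so it comes from the base. Since $\cO(-1)$ has no cohomology, the direct image is zero.

\subsubsection{Proof of the relation $\mathrm{(R4)}$}
The products $e_i^+(z)e_j^-(u)$ and $e_j^-(u)e_i^+(z)$ are computed on the fiber products
$$Y^+=\{x_1\subset x_2\supset x_3\},\qquad Y^-=\{x_1\supset x_4\subset x_3\},$$
where $x_2/x_1$ and $x_3/x_4$ are of type $S_i$, while $x_2/x_3$ and $x_1/x_4$ are of type $S_j$.

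Over the open subset $\{x_1\neq x_3\}$ of $\M^2$, the formulas
$$x_4=x_1\cap x_3,\qquad x_2=(x_1\oplus x_3)/x_4$$
give inverse isomorphisms between the schemes $Y^+$ and $Y^-$, which match the line bundles. Indeed, the map $x_2\to x_2/x_1\oplus x_2/x_3$ is surjective there, so both formulas make sense in families. Moreover the pushout $x_2$ is stable. For a non-zero subrepresentation contained in $\Ker a$ would be a complement to both $x_1$ and $x_3$, and we would have $x_1\simeq x_3$.

The fiber product $Y^-$ is transverse, because $p_1$ is smooth. By Lemma \ref{lem:hecke}(b), the expected dimensions of $Y^+$ and $Y^-$ are equal. So $Y^+$ is also transverse over this open subset, and $[e_i^+(z),e_j^-(u)]$ vanishes outside the diagonal.

Assume that $i\neq j$. The components of $\M^2$ which occur do not meet the diagonal, so $e_i^+(z)$ and $e_j^-(u)$ commute. By \eqref{twist}, moving the $\theta$'s to the left gives the same factor in $x_i^+(z)x_j^-(u)$ and in $x_j^-(u)x_i^+(z)$, namely $-u/z$ if $o_{ij}=1$ and $1$ otherwise. This proves (R4) for $i\neq j$.

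Assume that $i=j$. By the localization exact sequence, each coefficient of $[e_i^+(z),e_i^-(u)]$ is the direct image of a class on the diagonal. We recover this class by acting on $1\in K^A(\M)$. Set
$$\phi^\pm(z)=\Lambda(-z\cQ_i^\vee)^\pm,\qquad\chi^\pm(u)=\Lambda\big((\cI_i-\cV_i)/u\big)^\pm.$$
Lemma \ref{lem:hecke}, the Koszul resolution and \eqref{proj} give
$$e_i^+(z)\cdot1=\phi^-(z)-\phi^+(z),\qquad e_i^-(u)\cdot1=\chi^+(u)-\chi^-(u).$$
Adding $\cL$ to $\cV_i$ adds $(q_i^2-1)\cL$ to $\cI_i-\cV_i$ and $(q_i^{-2}-1)\cL$ to $\cQ_i$. So, for both expansions, we have on $\fP_i$
$$p_2^*\chi(u)=\kappa(\cL/u)\,p_1^*\chi(u),\qquad p_1^*\phi(z)=\kappa(z/\cL)\,p_2^*\phi(z),\qquad\kappa(t)=\frac{1-q_i^2t}{1-t}.$$
Let $\kappa^\pm$ be the expansion of $\kappa(z/u)$ in powers of $(z/u)^{\pm1}$. The projection formula yields
\begin{align*}
e_i^+(z)e_i^-(u)\cdot1&=\big(\phi^-(z)-\phi^+(z)\big)\big(\kappa^+\chi^+(u)-\kappa^-\chi^-(u)\big),\\
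e_i^-(u)e_i^+(z)\cdot1&=\big(\chi^+(u)-\chi^-(u)\big)\big(\kappa^+\phi^-(z)-\kappa^-\phi^+(z)\big).
\end{align*}
The terms in $\phi^\pm\chi^\mp$ cancel in the difference. Since $\kappa^--\kappa^+=(q_i^2-1)\delta(z/u)$, we get
$$[e_i^+(z),e_i^-(u)]=(q_i^2-1)\,\delta(z/u)\,\big(\phi^+(z)\chi^+(z)-\phi^-(z)\chi^-(z)\big).$$
Finally, \eqref{dual} and the definition of $\cQ_i$ give
$$\theta(z,\cQ_i)\,\phi^\pm(z)\chi^\pm(z)=\Lambda\big((\cI_i-\cJ_i)/z\big)^\pm,\qquad
\theta(z,\cQ_i)=q_i^{\sum_jc_{ij}v_j-w_i}\,\theta(z,\cV_{+i}\oplus\cV_{-i}\oplus W_i).$$
Comparing with \eqref{def}, we obtain (R4).

\subsubsection{The relation $\mathrm{(R5)}$}
Fix $i,j$ with $c_{ij}<0$, and set $s=1-c_{ij}$. We write $e$ for $e^+$. Let $\cN$ be the line bundle $\det(\cV_j)^{-1}\boxtimes\det(\cV_j)$ on $\M^2$.

We first reduce to a single class. The product of the $e$'s in \eqref{word} is the direct image of $\delta(\cN/u)\prod_m\delta(\cL_m/z_m)$ from a variety of chains, where $\cL_1,\dots,\cL_s$ are the quotients of type $S_i$. We may replace the factor $z_m/u$ in \eqref{word} by $\cL_m/\cN$. After symmetrization in the $z_m$, the coefficients of $\prod_m\delta(\cL_m/z_m)$ are symmetric Laurent polynomials in the $\cL_m$. Since $\sum_m\cL_m=1\boxtimes\cV_i-\cV_i\boxtimes1$, they are pull-backs of classes on $\M^2$ which do not depend on $r$. Therefore each coefficient of the Serre series is the tensor product of a class in $K^A(\M^2)\otimes_RR'$ with
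$$\Sigma=\sum_{r=0}^s\qbin{s}{r}\,(e_{i,0})^r\,e_{j,r-s}\,(e_{i,1})^{s-r}.$$
We must prove that $\Sigma$ is negligible.

For $k\geqslant0$ let $\pi:\Omega_k\to\M^2$ be the Hecke correspondence defined by the following conditions. The quotient $y/x$ is the sum of a line $N$ at the vertex $j$ and of a space $U$ of dimension $k$ at the vertex $i$. The space $U$ carries a complete flag $0=U_0\subset\dots\subset U_k=U$, and
$$\varepsilon_j(N)=0,\qquad\varepsilon_i(U_r)\subset U_{r-1}.$$
There is no condition on $\alpha_{ij}$ and $\alpha_{ji}$. Consider the semi-invariant functions on $\Omega_k$
$$\tau_m=\Tr_{y/x}(\varepsilon_i^m\alpha_{ij}\alpha_{ji})=\alpha_{ji}\varepsilon_i^m\alpha_{ij}|_N.$$
Let $\cK_m$ be the equivariant Koszul complex of $\tau_0,\dots,\tau_{m-1}$.

If $\tau_0=\dots=\tau_{k-1}=0$, then $\alpha_{ji}$ kills $U'=\sum_m\varepsilon_i^m\alpha_{ij}(N)$. The filtration $U'\subset U'\oplus N\subset U\oplus N$ then shows that $y/x$ is nilpotent. Hence we can define
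$$T_k=[R\pi_*\cK_k]\in K^A(Z),\qquad\text{where }\pi:\Omega_k\to\M^2.$$

\begin{lemma}\label{lem:key}
We have $T_0=e_{j,0}$ and, for $k\geqslant1$,
$$T_k=e_{i,0}\,T_{k-1}+q_i^{c_{ij}+2k-2}\,\cN^{-1}\otimes(T_{k-1}\,e_{i,1}).$$
\end{lemma}

\begin{proof}
The first claim holds because $\Omega_0=\fP_j$. Let $k\geqslant1$ and set $\cL_r=U_r/U_{r-1}$. The arrows $\alpha_{ji}$, $\varepsilon_i$ and $\alpha_{ij}$ induce the following maps of line bundles on $\Omega_k$:
$$\sigma_0:q^{b_{ij}}\cL_1\to\cN,\qquad\sigma_r:q_i^2\cL_{r+1}\to\cL_r\quad(0<r<k),\qquad\sigma_k:q^{b_{ij}}\cN\to\cL_k.$$
They are matrix entries. By \S\ref{sec:hecke}, each $\sigma_r$ cuts out a smooth divisor $D_r$. Since $\varepsilon_i$ is strictly triangular on $U$, we have
$$\tau_{k-1}=\sigma_0\sigma_1\cdots\sigma_k.$$
Thus $\tau_{k-1}$ is not a zero divisor, and $\cK_k\simeq\cK_{k-1}\otimes\cO/(\tau_{k-1})$. Further, $\cO/(\tau_{k-1})$ has a filtration whose quotients are $\cO_{D_0}$ and the sheaves
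$$\cO(-D_0-\dots-D_{r-1})|_{D_r}=q_i^{c_{ij}+2r-2}\,\cN^{-1}\otimes\cL_r|_{D_r},\qquad 1\leqslant r\leqslant k.$$
We tensor these quotients with $\cK_{k-1}$. The resulting complexes are supported on the zero set of $\tau_0,\dots,\tau_{k-1}$. So their direct images define classes in $K^A(Z)$, whose sum is $T_k$. There are three cases.
\begin{itemize}
\item[-] The divisor $D_0$ is the locus where $U_1$ is a subrepresentation of $y/x$. So $D_0=\fP_i\times_\M\Omega_{k-1}$. By the additivity of traces, the functions $\tau_m$ come from $\Omega_{k-1}$. The contribution of $D_0$ is $e_{i,0}\,T_{k-1}$.
\item[-] The divisor $D_k$ is the locus where $U_{k-1}\oplus N$ is a subrepresentation of $y/x$. So $D_k=\Omega_{k-1}\times_\M\fP_i$, and $\cL_k$ is the line bundle of $\fP_i$. Its contribution is $q_i^{c_{ij}+2k-2}\,\cN^{-1}\otimes(T_{k-1}\,e_{i,1})$.
\item[-] For $0<r<k$, the divisor $D_r$ is given by $\varepsilon_i(U_{r+1})\subset U_{r-1}$. Then $U_r$ is arbitrary between $U_{r-1}$ and $U_{r+1}$, and forgetting it makes $D_r$ a $\mathbb P^1$-bundle. The map $\pi$, the complex $\cK_{k-1}$ and the bundle $\cN$ come from the base, while $\cL_r=\cO(-1)$. The contribution is zero.\qedhere
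\end{itemize}
\end{proof}

Tensoring with $\cN^{-1}$ is the conjugation by $\det(\cV_j)$. It fixes $e_{i,n}$ and takes $e_{j,n}$ to $e_{j,n-1}$. So the operators
$$\ell(\xi)=e_{i,0}\,\xi,\qquad\rho(\xi)=\cN^{-1}\otimes(\xi\,e_{i,1})$$
commute. The lemma and the $q$-binomial theorem give
$$T_s=\prod_{k=1}^s\big(\ell+q_i^{2k-1-s}\rho\big)(e_{j,0})=\sum_{r=0}^s\qbin{s}{r}\,\ell^r\rho^{s-r}(e_{j,0})=\Sigma.$$

We now use the potential. Since $\varepsilon_j$ vanishes on $y/x$, formula \eqref{fh} shows that on $\Omega_s$ we have
$$\pi^*f^{(2)}=-o_{ij}\,\tau_{s-1}.$$
Therefore $R\pi_*\cK_s$ is the cone of the multiplication by $f^{(2)}$ on $R\pi_*\cK_{s-1}$, both direct images being taken from $\Omega_s$. So $\Sigma=T_s$ is negligible. Proposition \ref{prop:main} is proved.\qed

\subsection{End of the proof of Theorem \ref{thm:A}}
By Lemma \ref{lem:Z} we have $Z^A\subset\cZ^\bullet$. Composing \eqref{loc} with \eqref{Ups} for $\M^\bullet$, we get an algebra homomorphism
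$$K^A(Z)\otimes_RR'\to\mathbf K\otimes R',\qquad\mathbf K=K\big((\M^\bullet)^2,(f^\bullet)^{(2)}\big)_{\cZ^\bullet}.$$
It kills the negligible classes by Lemma \ref{lem:Ups}(b). By Proposition \ref{prop:main}, the images of the series \eqref{def} satisfy (R1) to (R5). Hence they define a homomorphism $\U_F\to\mathbf K\otimes F$.

The elements $q_i-q_i^{-1}$ and $[m]_{q_i}$ are units of $R'$. So the generators \eqref{gen}, and thus all of $\U_R$, map into the subalgebra $\mathbf K\otimes R'$. Since $\zeta$ is not a root of unity, we can evaluate at $q=\zeta$. This gives an algebra homomorphism $\U_R|_{q=\zeta}\to\mathbf K$. By \S\ref{sec:star}, the algebra $\mathbf K$ acts on $K(\M^\bullet,f^\bullet)$ and on $K(\M^\bullet,f^\bullet)_{\fL^\bullet}$. Parts (a) and (b) are the cases $W'=W$ and $W'=0$.\qed

\appendix
\section{Equivariant integral forms}\label{sec:int}

In \cite[\S4]{VV}, Theorem \ref{thm:A} is deduced from statements in equivariant K-theory. For completeness we explain how these follow from Proposition \ref{prop:main}. Let $\mathbf K_A$ be the quotient of $K_A(\M^2,f^{(2)})_\cZ$ by its $R$-torsion. It acts on the torsion free quotients of $K_A(\M,f)$ and $K_A(\M,f)_\fL$.

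\begin{proposition}
The formulas \eqref{def} define an $R$-algebra homomorphism $\U_R\to\mathbf K_A\otimes_RR'$. In case (a) its image is contained in $\mathbf K_A$.
\end{proposition}

\begin{proof}
For the first claim, apply \eqref{Ups} with $G=A$ to Proposition \ref{prop:main} and use Lemma \ref{lem:Ups}(b).

Now consider case (a). The $\psi^\pm_{i,0}$ map to powers of $q$ on each component. By \eqref{IJ}, the element $m\,h_{i,m}/[m]_{q_i}$ maps to the $m$th Adams operation of $W_i-\sum_j[c_{ij}]_{q_i}\cV_j$, and $m\,h_{i,-m}/[m]_{q_i}$ maps to the dual class. Next, the image of $(1-q_i^2)^m(x^\pm_{i,n})^m$ is the tensor product of $\Upsilon(e^\pm_{i,0})^m$ with a class in $K^A(\M^2)$. So it remains to prove that $\Upsilon(e^\pm_{i,0})^m$ is divisible by $\prod_{k=1}^m(1-q_i^{2k})$. The two signs are symmetric.

Let $\fP$ be the Hecke correspondence of all the pairs $x\subset y$ such that $y/x$ is concentrated at the vertex $i$ and has dimension $m$. By \eqref{fh}, the function $f^{(2)}$ vanishes on $\fP$. The endomorphism $\varepsilon_i$ of $y/x$ gives a smooth map $\fP\to[\mathfrak{gl}_m/\mathrm{GL}_m]$. The variety of chains which computes $(e^+_{i,0})^m$ is the pull-back of the Springer resolution by this map. The nilpotent cone is the complete intersection of the functions $\Tr(\varepsilon^k)$ with $1\leqslant k\leqslant m$, and it has rational singularities \cite{Ko, He}. Hence $(e^+_{i,0})^m$ is the direct image of the Koszul complex of these functions on $\fP$. Let $\cF$ be the direct image in $\M^2$ of the factorization $(0\to\cO_\fP\to0)$. We obtain
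$$\Upsilon(e^+_{i,0})^m=\prod_{k=1}^m(1-q_i^{2k})\,[\cF],$$
provided that $\cF$ vanishes outside $\cZ$.

A sheaf which is perfect on the zero divisor of the potential gives the zero object of the factorization category \cite{O, PV}. So $\cF$ vanishes outside the set of the critical points of $f^{(2)}$ which lie in the image of $\fP$. It is thus enough to check that the $\varepsilon_i$ are nilpotent at each critical point of $f$. Differentiating $f$ in $\alpha_{ji}$ and in $a_i^*$, we find at such a point
$$\varepsilon_i^{-c_{ij}}\alpha_{ij}=\alpha_{ij}\varepsilon_j^{-c_{ji}},\qquad a_i\varepsilon_i=\gamma_ia_i.$$
Let $n$ be a large common multiple of the non-zero $b_{ij}$. The endomorphism $\sum_i\varepsilon_i^{n/d_i}$ commutes with all the $\alpha_{ij}$. Its image lies in $\Ker a$, because the $\gamma_i$ are nilpotent. So it is zero by stability.
\end{proof}

\begin{remark}
In case (b) the equivariant statement is written over $R$ in \cite[\S4.3]{VV}, but some denominators are unavoidable. If $w_i>0$, then (R4) gives $[x^+_{i,0},x^-_{i,0}]=\psi^+_{i,0}/(q_i-q_i^{-1})$, so $q_i-q_i^{-1}$ is invertible in $\U_R$. It is not invertible in $\mathbf K_A$, whose component at $v=v'=0$ is $R$. This has no effect on Theorem \ref{thm:A}.
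\end{remark}

\end{document}
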